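\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Learning a mixture of $k$ subspaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, De and Vijayaraghavan showed that a mixture of two incomparable linear subspaces of $\F_2^n$ can be learned in polynomial time, while nested subspaces encode learning parities with noise (LPN). We determine what happens for every fixed number $k$ of components.
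\begin{enumerate}
\item Over every finite field, a mixture of $k$ affine subspaces can be learned in polynomial time from $O(n^k)$ samples, provided the subspaces satisfy an explicit non-degeneracy condition. For two linear subspaces, the condition is incomparability.
\item The condition is sharp: every degenerate family becomes LPN-hard after adding coordinates and changing basis.
\item The exponent $k$ is optimal: if low-noise LPN is hard, polynomial-time algorithms need $n^{k-o(1)}$ samples over $\F_2$.
\item An algorithm for LPN yields an algorithm for \emph{every} mixture of $k$ linear subspaces of $\F_2^n$, degenerate or not.
\end{enumerate}
Thus LPN is the only computational barrier for any constant number of subspaces of $\F_2^n$.
\end{abstract}

\section{Introduction}

In a mixture model, each data point comes from one of $k$ hidden components, and the learner must find the components from unlabeled data. When the components are subspaces, this is the problem of subspace clustering. Over the reals it can be solved in time $n^{O(k)}$, under a general position assumption, by studying the polynomials that vanish on the data \cite{Vidal}. Over discrete domains, mixtures of $k$ subcubes can be learned in time $n^{O(\log k)}$ \cite{CM}.

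General subspaces over a finite field behave differently. Let $A_1,\dots,A_k\subseteq\F_q^n$ be subspaces, and suppose that we receive independent samples from
\[
\mu=w_1\U_{A_1}+\dots+w_k\U_{A_k},
\]
where $\U_A$ is the uniform distribution on $A$ and every weight is at least $w$. Throughout, a subspace is affine unless it is called linear. Chen, De and Vijayaraghavan \cite{CDV} studied two linear subspaces of $\F_2^n$. They observed that a hyperplane mixed with the whole space is an instance of LPN, for which the best known algorithm takes time $2^{O(n/\log n)}$ \cite{BKW}. Their main theorem recovers the two subspaces in polynomial time whenever neither contains the other. We know of no earlier extension of this theorem to $k\ge3$.

\medskip
\noindent\textbf{Question.} \emph{Which mixtures of $k$ subspaces can be learned in polynomial time?}
\medskip

Two new phenomena appear at $k=3$. First, pairwise incomparability is not enough. The three hyperplanes of $\F_2^n$ through a subspace of codimension two are pairwise incomparable, but they cover the whole space, so the support of $\mu$ reveals nothing. Second, the components need not be identifiable. For $E=\F_2^2$, the subspaces $E\times\{0\}$, $\{0\}\times E$ and $\{(a,a):a\in E\}$ have the same uniform mixture as the three subspaces $\{(0,0),(a,0),(0,a),(a,a)\}$ with $a\neq0$. The general goal is therefore \emph{list recovery}: to output a short list containing every $A_i$. We also output an accurate mixture, and the components themselves when their union determines them.

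The right hypothesis concerns translation symmetries. Let $V_i=A_i-A_i$ be the direction of $A_i$. For $I\subseteq[k]$ and $E\subseteq\F_q^n$ write
\[
S_I=\bigcup_{i\in I}A_i,\qquad V_I=\bigcap_{i\in I}V_i,\qquad \Per(E)=\{v: E+\F_qv=E\}.
\]
The set $\Per(E)$ of \emph{periods} is a linear subspace, and $V_I\subseteq\Per(S_I)$ always holds.

\begin{definition}
The family $A_1,\dots,A_k$ is \emph{non-degenerate} if
\begin{enumerate}
\item[(N1)] no $A_i$ is contained in the union of the others, and
\item[(N2)] $\Per(S_I)=V_I$ for every nonempty $I\subseteq[k]$.
\end{enumerate}
\end{definition}

Our first result is that such families are learnable. We write $\poly_k$ for a polynomial whose degree and coefficients depend only on $k$, and we take $\delta\le1/2$.

\begin{theorem}\label{thm:main}
Fix $k\ge2$. Let $\mu$ be a mixture of a non-degenerate family of $k$ subspaces over any finite field $\F_q$. Given $w,\epsilon,\delta$ and samples from $\mu$, the algorithm \textsc{Non-Degenerate-Recovery} behaves as follows.
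\begin{enumerate}
\item It uses $O_k(n^kw^{-1}\log\frac1\delta)+\poly_k(\frac1w,\frac1\epsilon,\log\frac1\delta)$ samples and time $n^{O(k)}\poly_k(\frac1w,\frac1\epsilon,\log q,\log\frac1\delta)$.
\item With probability $1-\delta$, it outputs a list of $(k/w)^{O(k\log k)}\log\frac1\delta$ subspaces that contains every $A_i$, together with a mixture of $k$ subspaces within total variation distance $\epsilon$ of $\mu$.
\item Suppose that no other family of at most $k$ subspaces has the same union. Then, on the same event, the components of this mixture are exactly $A_1,\dots,A_k$, and each weight is correct to within $\epsilon$.
\end{enumerate}
If the $A_i$ are promised to be linear, the output is linear and only linear families matter in item 3.
\end{theorem}

Both hypotheses are easy to check in the most common cases.

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item[(a)] Suppose that $q>k$, or that $q\ge k$ and only linear subspaces are considered. Then a family is non-degenerate if and only if it is pairwise incomparable, and in that case the hypothesis of item 3 holds.
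\item[(b)] Over any field, a family is non-degenerate if the index $[V_i:V_i\cap V_j]$ is at least $k$ for all $i\ne j$. If these indices exceed $4k^2$, the hypothesis of item 3 holds.
\end{enumerate}
\end{proposition}

The case $q=k=2$ of (a) gives back the main theorem of \cite{CDV}. By (b), both families in the example in $E\times E$ are non-degenerate, so item 3 does need a hypothesis.

\medskip
\noindent\textbf{Question.} \emph{Can the non-degeneracy condition be weakened, or the exponent $k$ be lowered?}
\medskip

Hardness is a property of a class of instances, so we need a closure notion. To \emph{pad} a family along $K\subseteq[k]$ is to replace $A_i$ by $A_i\times\F_q$ for $i\in K$ and by $A_i\times\{0\}$ for $i\notin K$. A class of families is \emph{closed} if it is preserved by padding and by invertible linear maps. For example, the LPN instances in \cite{CDV} arise in this way from the pair $\{0\}\subset\F_2$.

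\begin{theorem}\label{thm:dichotomy}
Fix $q$ and $k\ge 2$.
\begin{enumerate}
\item The non-degenerate families form a closed class.
\item Let $\mathcal C$ be a closed class containing a degenerate family, and fix positive rational weights. There is a constant $\eta\in(0,1-1/q)$ such that polynomial-time list recovery for $\mathcal C$, with these weights, solves LPN over $\F_q$ at noise rate $\eta$ in polynomial time.
\end{enumerate}
\end{theorem}

So if LPN is hard at every constant noise rate, a closed class is tractable exactly when all its members are non-degenerate. For the exponent we use LPN at noise rate $n^{-\alpha}$. No polynomial-time algorithm is known for any $\alpha<1$, and hardness has been conjectured even at rate $\log^2n/n$ \cite{BLVW}.

\begin{theorem}\label{thm:exponent}
Fix $k\ge2$ and $0<\alpha<1$. Uniform mixtures of $k$ linear hyperplanes of $\F_2^n$ with linearly independent normals are non-degenerate. If a polynomial-time algorithm list-recovers them from $o(n^{\alpha k})$ samples, then LPN over $\F_2$ at noise rate $n^{-\alpha}$ can be solved in polynomial time.
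\end{theorem}

Hardness for all $\alpha<1$ thus makes the sample exponent in Theorem~\ref{thm:main} optimal, and hardness for a single $\alpha$ rules out running time $f(k)\poly(n)$. The obstruction is computational: $O(k^2n)$ samples estimate all Fourier coefficients of such a mixture to within $1/(3k)$, which determines the normals.

Finally we remove every assumption on the position of the subspaces.

\begin{theorem}\label{thm:complete}
Fix $k\ge2$. Suppose that LPN over $\F_2$ in dimension $n$, at any noise rate at most $(1-w^2)/2$, can be solved in time $T(n)$. Then every mixture of $k$ linear subspaces of $\F_2^n$ with weights at least $w$ can be list-recovered in time $T(n)\poly_k(n/w)$. A mixture of $k$ subspaces within distance $\epsilon$ can be found in additional time $\poly_k(n/(w\epsilon))$.
\end{theorem}

Together with the reduction from LPN in \cite{CDV}, this shows that list recovery is in polynomial time for every constant $w$ if and only if LPN is in polynomial time for every constant noise rate below $1/2$. With \cite{BKW}, it gives an unconditional $2^{O(n/\log n)}$ algorithm for constant $k$ and $w$.

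Theorems~\ref{thm:exponent} and~\ref{thm:complete} are proved only over $\F_2$. We do not extend the second theorem of \cite{CDV}, on nested subspaces of very different dimensions. Those instances do not form a closed class, so that theorem is consistent with Theorem~\ref{thm:dichotomy}.

\subsection{Overview of Techniques}

\paragraph{Non-degenerate mixtures (Theorem~\ref{thm:main}).}
Polynomials of degree $k$ that vanish on the samples give a membership test for the support $S=S_{[k]}$. This step is standard: it is the idea of \cite{Vidal}, of the linearization attack of Arora and Ge \cite{AG}, and of the degree-two comparability test in \cite{CDV}. The difficulty is to get from $S$ to its components, since over a small field a subspace can lie in $S$ without lying in any component.

Fix $i$. We find a set $J\ni i$ such that $V_J$ has bounded index in $V_i$, while every other $V_j$ meets $V_J$ in index at least $k$. This is in the spirit of Neumann's lemma on coverings by cosets \cite{Neumann}. A few random vectors of $V_J$ then span a space $X$ with
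\[
y+X\subseteq S\iff y\in S_J .
\]
Such an $X$ can be guessed from a constant number of samples. It gives a membership test for $S_J$, and in turn for $\Per(S_J)$, which is $V_J$ by (N2). A constant number of further samples extend $V_J$ to $A_i$.

\paragraph{Lower bounds (Theorems~\ref{thm:dichotomy} and~\ref{thm:exponent}).}
If a union has an extra period $v$, then a little noise in direction $v$ does not change the support, and we can hide an LPN secret there. For the exponent, we group $k$ LPN samples and recombine them by a random invertible matrix. The result is an exact sample from a mixture of $k$ hyperplanes, up to an event of probability $\eta^k$. The closest earlier reductions concern LPN with dependent noise in batches. Golowich, Moitra and Rohatgi \cite{GMR} also recombine samples linearly, and prove hardness for nearly uniform noise. Bartusek et al.\ \cite{BLMZ} treat a particular noise distribution on batches of size two with boundedly many samples. Peng \cite{Peng} groups LPN samples to prove hardness of covering one corrupted subspace.

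\paragraph{Arbitrary mixtures (Theorem~\ref{thm:complete}).}
The Fourier transform of $\mu$ is supported on the dual spaces $A_i^\perp$. A random projection isolates one vector of $A_i^\perp$, which the LPN algorithm then finds. Isolating a Fourier coefficient is an idea of Feldman, Gopalan, Khot and Ponnuswami \cite{FGKP}, applied to junta distributions by Beretta \cite{Beretta}. Here there may be exponentially many large coefficients. We handle this by learning the smaller subspaces first and filtering them out, and then applying the same spaces $X$ on the dual side.

\section{Preliminaries}

\begin{definition}
An LPN sample over $\F_q$, with secret $s\in\F_q^n$ and noise rate $\eta$, is a pair $(z,\ip{s,z}+e)$. Here $z$ is uniform, and $e$ is independent of $z$, equal to $0$ with probability $1-\eta$ and otherwise uniform on $\F_q\setminus\{0\}$. To solve LPN is to find $s$ with probability at least $2/3$, for every $s$, from as many samples as the running time allows. List recovery is also required to succeed with probability at least $2/3$.
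\end{definition}

The true secret predicts a label with probability $1-\eta$, and any other vector does so with probability $1/q$. So it suffices to find a short list containing $s$, and any constant success probability can be amplified. Over $\F_2$, a solver for one known rate also handles all smaller unknown rates with polynomial overhead: add extra noise at each rate in a fine grid and test the answers. We ignore the exponentially small error incurred in sampling from explicit distributions.

\subsection*{Some useful notation}
We write $\F=\F_q$, and
\[
r=\lceil\log_qk\rceil,\qquad m=2r+1,\qquad c=\lceil k\log_2k\rceil .
\]
A distribution $\nu$ \emph{dominates} $\beta\U_B$ if $\nu(x)\ge\beta/|B|$ for all $x\in B$. In that case a draw from $\nu$ can be viewed as a uniform draw from $B$ with probability $\beta$. A set $Y$ \emph{determines $B$ in degree $d$} if every polynomial of degree at most $d$ that vanishes on $Y\cap B$ vanishes on $B$. For a subspace $B$ and $d\ge1$, this implies that $Y\cap B$ affinely spans $B$.

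\subsection*{Some useful facts regarding polynomials and subspaces}
The following facts are standard.

\begin{claim}\label{cl:sep}
If $x$ lies outside a union of $d$ subspaces, then some polynomial of degree at most $d$ vanishes on the union but not at $x$.
\end{claim}
\begin{proof}
For each subspace take an affine function that vanishes on it but not at $x$, and multiply these functions.
\end{proof}

\begin{claim}\label{cl:dense}
A polynomial $p$ of degree at most $d$ that does not vanish on a subspace $B$ is nonzero on at least a $2^{-d-1}$ fraction of $B$.
\end{claim}
\begin{proof}
Take $x\in B$ with $p(x)\ne0$, and independent uniform $h_1,\dots,h_{d+1}\in B-B$. Taking a difference lowers the degree, so
\[
\sum_{E\subseteq[d+1]}(-1)^{|E|}\,p\Big(x+\sum_{t\in E}h_t\Big)=0 .
\]
Hence some term with $E\ne\emptyset$ is nonzero. Each of these $2^{d+1}-1$ points is uniform on $B$, so a union bound gives the claim.
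\end{proof}

\begin{claim}\label{cl:interp}
Let $B\subseteq\F^n$ be a subspace, let $\nu$ dominate $\beta\U_B$, and put $\Delta=\binom{n+d}{d}$. If $N\ge2^{d+4}\beta^{-1}(\Delta+\ln\frac1\delta)$, then $N$ samples from $\nu$ determine $B$ in degree $d$ with probability at least $1-\delta$.
\end{claim}
\begin{proof}
Consider the space of polynomials of degree at most $d$ that vanish on the samples seen so far in $B$. Its dimension starts at $\Delta$. While it contains a polynomial that does not vanish on $B$, the next sample lowers its dimension with probability at least $\gamma=\beta2^{-d-1}$, by Claim~\ref{cl:dense}. So the failure probability is at most $\Pr[\mathrm{Bin}(N,\gamma)<\Delta]\le e^{-N\gamma/8}\le\delta$, by a Chernoff bound.
\end{proof}

\begin{claim}\label{cl:span}
For $t\ge d$, a sequence of $t$ independent uniform vectors spans $\F^d$ with probability at least $\max\{1/4,\,1-q^{d-t}\}$.
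\end{claim}
\begin{proof}
The probability is $\prod_{j=t-d+1}^{t}(1-q^{-j})$, which satisfies both bounds.
\end{proof}

\section{Testing Membership and Periodicity}\label{sec:test}

This section builds the two tests used by the algorithm. We begin with a lemma about arbitrary linear subspaces, which will be used again in Section~\ref{sec:complete}.

\begin{lemma}\label{lem:core}
Let $V_1,\dots,V_k\subseteq\F^n$ be linear subspaces and let $i\in[k]$. There is a set $J\ni i$ such that the \emph{core} $C=V_J$ satisfies $[V_i:C]\le k^{k-1}$ and has the following property. With probability at least $1/2$, the span $X$ of $m$ independent uniform vectors of $C$ satisfies
\begin{equation}\label{eq:probe}
X\subseteq C\qquad\text{and}\qquad[X:X\cap V_j]\ge k\quad\text{for all }j\notin J .
\end{equation}
\end{lemma}
\begin{proof}
Start with $J=\{i\}$. As long as some $j\notin J$ has $[V_J:V_J\cap V_j]<k$, add it to $J$. There are at most $k-1$ steps, and each multiplies $[V_i:V_J]$ by less than $k$.

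At the end, for each $j\notin J$, the space $C/(C\cap V_j)$ has at least $k$ elements, so it has a linear surjection onto $\F^r$. By Claim~\ref{cl:span}, $X$ maps onto $\F^r$ except with probability $q^{-r-1}\le1/(2k)$. When it does, $[X:X\cap V_j]\ge q^r\ge k$. A union bound over $j$ finishes the proof.
\end{proof}

Call a linear subspace $X$ satisfying \eqref{eq:probe} a \emph{probe} for $J$.

\begin{claim}\label{cl:probe}
Let $X$ be a probe for $J$, let $A_j$ be a translate of $V_j$ for each $j$, and let $y\in\F^n$. For $j\in J$, the coset $y+X$ is contained in $A_j$ or disjoint from it. Moreover, $y+X$ has a point outside $\bigcup_{j\notin J}A_j$. In particular, $y+X\subseteq S$ if and only if $y\in S_J$.
\end{claim}
\begin{proof}
For $j\in J$ we have $X\subseteq V_j$. Each of the at most $k-1$ other sets $A_j$ contains at most a $1/k$ fraction of $y+X$.
\end{proof}

For a finite set $Y\subseteq\F^n$ and a linear subspace $X$, define
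\[
Q_X=\{v:\ y+\F v+X\subseteq S\ \text{ for every }y\in Y\text{ with }y+X\subseteq S\}.
\]

\begin{lemma}\label{lem:test}
Suppose that $Y\subseteq S$ determines every $A_j$ in degree $k$.
\begin{enumerate}
\item Given $Y$ and $m$ generators of $X$, membership in $Q_X$ can be decided in time $n^{O(k)}\poly_k(|Y|,\log q)$.
\item If $X$ is a probe for $J$, then $Q_X=\Per(S_J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compute by Gaussian elimination a basis of the space $\mathcal P$ of polynomials of degree at most $k$ that vanish on $Y$. By hypothesis these are exactly the polynomials of degree at most $k$ that vanish on $S$. By Claim~\ref{cl:sep}, their common zero set is $S$.

Fix $\Lambda\subseteq\F$ of size $\min\{q,k+1\}$. A polynomial of degree at most $k$ that vanishes on $\Lambda^t$ vanishes on $\F^t$. So we can decide whether $y+\spn(x_1,\dots,x_t)\subseteq S$ by evaluating the basis of $\mathcal P$ at $|\Lambda|^t$ points. Membership in $Q_X$ takes at most $2|Y|$ such tests, with $t\le m+1$. This proves item 1.

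Now let $X$ be a probe for $J$. By Claim~\ref{cl:probe}, $v\in Q_X$ if and only if $y+\F v\subseteq S_J$ for all $y\in Y\cap S_J$. This holds for every $v\in\Per(S_J)$. Conversely, let $v\in Q_X$, $\lambda\in\F$ and $j\in J$, and let $p$ be a polynomial of degree at most $k$ that vanishes on $S_J$. The polynomial $x\mapsto p(x+\lambda v)$ vanishes on $Y\cap A_j$, and hence on $A_j$. As $p$ was arbitrary, Claim~\ref{cl:sep} gives $A_j+\lambda v\subseteq S_J$. Thus $v\in\Per(S_J)$.
\end{proof}

\section{Learning Mixtures of Non-Degenerate Subspaces}

We now prove Theorem~\ref{thm:main}. Put
\[
N=\Big\lceil\frac{2^{k+4}k^{k-1}}{w}\Big(\binom{n+k}{k}+\ln\frac{3k^k}{\delta}\Big)\Big\rceil,\qquad
\rho=\frac{w^{1+m+c}}{8k^{(k-1)m}},\qquad
L=\Big\lceil\frac1\rho\ln\frac{3k}{\delta}\Big\rceil .
\]

\medskip
\noindent\textbf{Algorithm 1:} \textsc{Non-Degenerate-Recovery}
\begin{enumerate}
\item Draw a set $Y$ of $N$ samples.
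\item Repeat $L$ times:
\begin{enumerate}
\item Draw fresh samples $z_0,z_1,\dots,z_{m+c}$, and set $X=\spn\{z_t-z_0:1\le t\le m\}$.
\item Using Lemma~\ref{lem:test}, compute $\widehat C=\spn\{y-z_0:\ y\in Y,\ y-z_0\in Q_X\}$.
\item Add $z_0+\widehat C+\spn\{z_t-z_0:m<t\le m+c\}$ to the list.
\end{enumerate}
\item If the components are promised to be linear, discard the non-linear entries.
\item Return the list and the mixture selected from it by Lemma~\ref{lem:select} (Appendix~\ref{app:select}), with accuracy $\epsilon'=2^{-k-3}\min\{\epsilon,w\}$ and failure probability $\delta/3$.
\end{enumerate}

For each $i$, fix the set $J_i$ and the core $C_i$ given by Lemma~\ref{lem:core}. Call $Y$ \emph{good} if, for every $i$, it determines each coset of $C_i$ inside $A_i$ in degree $k$. A good $Y$ also determines each $A_i$ in degree $k$.

\begin{lemma}\label{lem:round}
Fix a good $Y$ and $i\in[k]$. Each round of Step 2 adds $A_i$ to the list with probability at least $\rho$.
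\end{lemma}
\begin{proof}
Write $J=J_i$ and $C=C_i$. Consider the following events, each conditioned on the previous ones.
\begin{enumerate}
\item $z_0\in A_i$. This has probability at least $w$.
\item The samples $z_1,\dots,z_m$ are uniform draws from $z_0+C$, and $X$ is a probe for $J$. Since $\mu$ dominates $wk^{1-k}\U_{z_0+C}$, this has probability at least $(wk^{1-k})^m/2$, by Lemma~\ref{lem:core}.
\item The last $c$ samples are drawn from the $i$th component, and their differences from $z_0$ span $V_i/C$. Since $\dim(V_i/C)\le(k-1)\log_qk\le c$, this has probability at least $w^c/4$, by Claim~\ref{cl:span}.
\end{enumerate}
All three occur with probability at least $\rho$. Suppose that they do. By Lemma~\ref{lem:test} and (N2), we have $Q_X=\Per(S_J)=C$. Since $Y\cap(z_0+C)$ affinely spans $z_0+C$, we get $\widehat C=C$. The subspace added to the list is therefore $z_0+V_i=A_i$.
\end{proof}

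\begin{proof}[Proof of Theorem~\ref{thm:main}]
The definition of a good set involves at most $k^k$ cosets $B$, and $\mu$ dominates $wk^{1-k}\U_B$ for each. By Claim~\ref{cl:interp}, $Y$ is good except with probability $\delta/3$. Given this, Lemma~\ref{lem:round} shows that the list misses some $A_i$ with probability at most $k(1-\rho)^L\le\delta/3$. Step 4 then returns, except with probability $\delta/3$, a mixture $\mu'$ of $k$ subspaces with weights at least $w/2$ and $d_{TV}(\mu,\mu')\le\epsilon'$. Since $L=(k/w)^{O(k\log k)}\log\frac1\delta$, item 2 holds. The bounds in item 1 follow from the value of $N$ and Lemmas~\ref{lem:test} and~\ref{lem:select}.

For item 3, we first show that $\mu$ and $\mu'$ have the same support. Otherwise a component of one of them has a point outside the support of the other. By Claims~\ref{cl:sep} and~\ref{cl:dense}, a $2^{-k-1}$ fraction of that component lies outside. This forces $d_{TV}(\mu,\mu')\ge w2^{-k-2}>\epsilon'$, a contradiction.

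By the hypothesis of item 3, the components of $\mu'$ are then $A_1,\dots,A_k$, say with weights $w_i'$. By (N1) and the same two claims, at least a $2^{-k}$ fraction of $A_i$ lies in no other component. Comparing the two masses of this set gives $|w_i-w_i'|\le2^k\epsilon'\le\epsilon$.
\end{proof}

\section{Reductions from Learning Noisy Parities}

\subsection{Degenerate families are hard}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
\textbf{Item 1.} Invertible linear maps clearly preserve non-degeneracy. Pad a non-degenerate family along $K$, and mark the padded objects with a tilde. Condition (N1) follows by restricting to last coordinate $0$.

For (N2), if $I\subseteq K$ then $\widetilde S_I=S_I\times\F$, whose space of periods is $V_I\times\F=\widetilde V_I$. Otherwise, the slice of $\widetilde S_I$ at last coordinate $0$ is $S_I$. Every other slice is $S_{I\cap K}$, which is strictly smaller by (N1). So a period has the form $(v,0)$ with $v\in\Per(S_I)$, and hence lies in $V_I\times\{0\}=\widetilde V_I$.

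\medskip
\noindent\textbf{Item 2.} We may assume that $\mathcal C$ has a member violating (N2). Indeed, if $A_i$ lies in the union of the others, pad along $[k]\setminus\{i\}$. The new union is $S\times\F$, and its period $(0,1)$ is not in $\widetilde V_i$.

Fix such a member $A_1,\dots,A_k\subseteq\F^d$, a set $I$, an index $i_0\in I$, and a vector $v\in\Per(S_I)\setminus V_{i_0}$. For $s\in\F^n$ define
\[
A_i^s=\{(y+\ip{s,z}v,\,z):y\in A_i,\ z\in\F^n\}\quad(i\in I),\qquad
A_i^s=A_i\times\{0\}\quad(i\notin I).
\]
This family lies in $\mathcal C$: pad $n$ times along $I$, and apply the map $(y,z)\mapsto(y+\ip{s,z}v,z)$. We show how to sample its mixture from LPN samples with secret $s$.

The components outside $I$ do not depend on $s$ and can be sampled directly. Let $\mu_I$ be the normalized mixture of the $A_i$ with $i\in I$. Let $\bar\mu_I$ be the law of $y+\lambda v$, where $y\sim\mu_I$ and $\lambda\in\F$ is uniform. Since $v$ is a period, $\bar\mu_I$ is supported on $S_I$. So there is a rational constant $\theta\in(0,1)$ for which
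\[
\nu=\frac{\mu_I-\theta\bar\mu_I}{1-\theta}
\]
is a probability distribution. Averaging $\nu$ along $\F v$ also gives $\bar\mu_I$.

Set $\eta=\theta(1-1/q)$, so that the LPN noise $e$ is $0$ with probability $1-\theta$ and uniform on $\F$ otherwise. Given a sample $(z,b)$, draw $y\sim\nu$ and output
\[
(y+bv,\,z)=\big((y+ev)+\ip{s,z}v,\ z\big).
\]
The vector $y+ev$ is independent of $z$ and has law $(1-\theta)\nu+\theta\bar\mu_I=\mu_I$. So the output is an exact sample from the normalized mixture of the $A_i^s$ with $i\in I$.

Run the list recovery algorithm on the simulated mixture. Choose a linear form $\varphi$ on $\F^d$ with $\varphi(V_{i_0})=0$ and $\varphi(v)=1$. The direction of $A_{i_0}^s$ projects onto $\F^n$, so $s$ is the unique vector with $\varphi(y)=\ip{s,z}$ for all $(y,z)$ in that direction. Solving this linear system for each listed subspace, and keeping the unique solutions, gives a short list containing $s$.
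\end{proof}

\subsection{The exponent is optimal}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
In suitable coordinates the hyperplanes are $\{x_i=0\}$ for $i\in[k]$. Condition (N1) is clear. The complement of $S_I$ is a single coset of $V_I$, which gives (N2).

Let $s\in\F_2^n$ be the secret and $\eta=n^{-\alpha}$. Take $n$ large enough that $\eta\le1/k^2$. In the space of pairs $(M,b)\in\F_2^{k\times n}\times\F_2^k$, of dimension $k(n+1)$, consider the hyperplanes
\[
H_i=\{(M,b):b_i=(Ms)_i\},\qquad i\in[k].
\]
Their normals are independent, and $s$ can be read from the normal of $H_1$. Let $\one$ be the all-ones vector. Under the uniform mixture $\mu_s$ of the $H_i$, the matrix $M$ is uniform, and $u=b+Ms+\one$ is independent of $M$ with law
\[
p(u)=\frac{|u|}{k2^{k-1}},
\]
where $|u|$ is the Hamming weight.

Stack $k$ LPN samples to get $(M,b)$ with $b=Ms+e$, and put $u_0=e+\one$. Then $\Pr[u_0=0]=\eta^k$. Define
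\[
\theta=\Pr[u_0=\one\mid u_0\ne0]\ge1-k\eta\ge1-\frac1k,\qquad
\tau=\frac{1-\theta}{2^k-2}\le\frac1{k2^{k-1}} .
\]
We have $\tau<\theta$, and $\tau\le p(u)$ for every $u\ne0$. Also $(2^k-1)\tau=1-\theta+\tau$. Hence
\[
\nu(u)=\frac{p(u)-\tau}{\theta-\tau}\qquad(u\ne0)
\]
is a probability distribution on $\F_2^k\setminus\{0\}$. Draw $g\sim\nu$, draw $R$ uniformly among the invertible $k\times k$ matrices with $R\one=g$, and output
\[
(M',b')=\big(RM,\ R(b+\one)+\one\big).
\]
Then $b'+M's+\one=Ru_0$, and $M'$ is uniform and independent of $(R,u_0)$. If $u_0=\one$ then $Ru_0=g$. If $u_0\notin\{0,\one\}$ then, given $g$, the vector $Ru_0$ is uniform on $\F_2^k\setminus\{0,g\}$. So for every $u\ne0$,
\[
\Pr[Ru_0=u\mid u_0\ne0]=\theta\nu(u)+\tau(1-\nu(u))=p(u).
\]
Conditioned on $u_0\ne0$, the output therefore has law exactly $\mu_s$.

The learner uses $o\big((k(n+1))^{\alpha k}\big)=o(\eta^{-k})$ samples. So its simulated input is within total variation distance $o(1)$ of a true input. With probability $2/3-o(1)$ its list contains $H_1$, which gives a short list containing $s$.
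\end{proof}

\section{Reduction to Learning Noisy Parities}\label{sec:complete}

In this section we prove Theorem~\ref{thm:complete}. Here $q=2$, and the $A_j$ are arbitrary linear subspaces, not necessarily distinct. Write
\[
d_j=\dim A_j,\qquad B_j=A_j^\perp,\qquad g=\lceil\log_2k\rceil+3,\qquad\kappa=2^{-2kg-2}.
\]
The first lemma uses the LPN solver to sample from $B_i$.

\begin{lemma}\label{lem:dual}
Suppose that $d_i\ge2kg$, and that we know $d_1,\dots,d_k$ and every $A_j$ with $d_j<d_i$. Then in time $T(n)\poly_k(n/w)$ we can draw from a distribution that dominates $\kappa\U_{B_i}$.
\end{lemma}
\begin{proof}
The $k$ open intervals $(d_i-2tg,\ d_i-2(t-1)g)$, $t\in[k]$, are disjoint and avoid $d_i$. So one of them contains no $d_j$. Let $\ell$ be its midpoint, so that $\ell\ge1$ and $g\le d_i-\ell\le2kg$. Every $j$ is either \emph{small}, with $d_j\le\ell-g$, or \emph{large}, with $d_j\ge\ell+g$. The index $i$ is large, and the small subspaces are known.

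\medskip
\noindent\textbf{The procedure.} Choose $\pi\in\F_2^{\ell\times n}$ and $a_0\in\F_2^n$ uniformly. Let $Z=\bigcup_{j\text{ small}}\pi A_j$, so that $|Z|\le k2^{\ell-g}\le2^\ell/8$. Produce labeled examples as follows.
\begin{enumerate}
\item Map a sample $x\sim\mu$ to $(\pi x,\ip{a_0,x})$, and discard it if $\pi x\in Z$.
\item Add two surviving examples to get $(y,b)$. Accept it with probability $2^{\ell-1}/h(y)$, where
\[
h(y)=2^\ell-|Z\cup(Z+y)|\ge\tfrac34\,2^\ell .
\]
\end{enumerate}
We compute $h(y)$ by inclusion--exclusion over at most $2k$ subspaces. Run the LPN solver on the accepted examples, appending $n-\ell$ uniform coordinates to reach dimension $n$. If the first $\ell$ coordinates of its answer are $\hat s$, output $a_0+\pi^{\top}\hat s$.

\medskip
\noindent\textbf{Isolation.} For $a\in B_i$ and $s\in\F_2^\ell$, let $\mathcal E_{a,s}$ be the event that $a=a_0+\pi^\top s$ and
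\[
\pi^\top u\notin B_j\quad\text{and}\quad a+\pi^\top u\notin B_j\qquad\text{for all large }j\text{ and all }u\in\F_2^\ell\setminus\{0\}.
\]
For $u\ne0$ the vector $\pi^\top u$ is uniform, and a large $B_j$ has density at most $2^{-\ell-g}$. So the displayed condition fails with probability at most $2k2^{-g}\le1/4$. Given $\pi$, the equality $a=a_0+\pi^\top s$ has probability $2^{-n}$. The displayed condition makes $\pi^\top$ injective, so for fixed $a$ these events are disjoint. Hence
\begin{equation}\label{eq:isolate}
\Pr\Big[\bigcup_s\mathcal E_{a,s}\Big]\ge\frac34\,2^{\ell-n}\ge\frac34\cdot\frac{2^{-2kg}}{|B_i|}.
\end{equation}

\noindent\textbf{The examples are LPN samples.} Fix $\pi$ and $a_0$ for which $\mathcal E_{a,s}$ holds. Then $\ip{a_0,x}=\ip{s,\pi x}+\ip{a,x}$. Let $x$ be uniform on a large $A_j$. No nontrivial combination of the rows of $\pi$ vanishes on $A_j$, so $\pi x$ is uniform. If $a\in B_j$ then $\ip{a,x}=0$. If $a\notin B_j$ then, by the same reasoning, $(\pi x,\ip{a,x})$ is uniform on $\F_2^{\ell+1}$.

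All samples from small components are discarded. So a surviving example is $(z,\ip{s,z}+e)$, where $z$ is uniform outside $Z$, the noise $e$ is independent of $z$, and
\[
\mathbb E(-1)^e=\frac{\sum_{j\text{ large},\ a\in B_j}w_j}{\sum_{j\text{ large}}w_j}\ge w .
\]
The sum of two such points $z$ equals $y$ with probability proportional to $h(y)$. So an accepted $y$ is uniform, and its noise is independent of $y$, with rate at most $(1-w^2)/2$.

A sample survives with probability at least $7w/8$, and a sum is accepted with probability at least $1/2$. By Markov's inequality we may stop after $O(T(n)/w)$ samples and lose at most $1/6$ in success probability. The output is then $a$ with probability at least $1/2$. Combining this with \eqref{eq:isolate} proves the lemma.
\end{proof}

The second lemma recovers $B_i$ from such a sampler.

\begin{lemma}\label{lem:dualrecover}
Given $O_k(n)$ independent draws from a distribution that dominates $\kappa\U_{B_i}$, and samples from $\mu$, we can output $B_i$ with probability $\Omega_k(1)$ in time $\poly_k(n/w)$.
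\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:core} to $B_1,\dots,B_k$ and $i$, obtaining a set $J$ and a core $D=\bigcap_{j\in J}B_j$. The given distribution dominates $\kappa k^{1-k}\U_D$. So the span $X$ of the first $m$ draws is a probe for $J$ with probability at least $(\kappa k^{1-k})^m/2$. Assume that it is, and define
\[
f(a)=\mathbb E_{x\sim\mu}(-1)^{\ip{a,x}}=\sum_{j:\,a\in B_j}w_j,\qquad F(a)=\min_{x\in X}f(a+x).
\]
By Claim~\ref{cl:probe}, $F(a)=\sum_{j\in J:\,a\in B_j}w_j$. Thus $F(a)=F(0)$ for $a\in D$, and $F(a)\le F(0)-w$ otherwise. Estimates of $f$ to within $w/5$, at the points of $X$ and $a+X$, therefore decide whether $a\in D$.

Take $O_k(n)$ further draws. By Claim~\ref{cl:interp} with $d=1$, those that lie in $D$ span $D$ with probability at least $3/4$. By Hoeffding's inequality, $O_k(w^{-2}\log(n+1))$ samples from $\mu$ classify all of these draws correctly with probability at least $3/4$. This gives $D$. Finally, $c$ more draws lie in $B_i$ and span $B_i/D$ with probability at least $\kappa^c/4$, by Claim~\ref{cl:span}. Output their span together with $D$.
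\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Order the components so that $d_1\le\dots\le d_k$, and guess these dimensions at random. For $i=1,\dots,k$ in turn, compute a candidate for $A_i$ as follows. If $d_i<2kg$, take the span of $d_i$ samples, which is $A_i$ with probability at least $w^{2kg}/4$. Otherwise apply Lemmas~\ref{lem:dual} and~\ref{lem:dualrecover}, using the earlier candidates as the known subspaces, and take the orthogonal complement of the result. Each call is cut off at its stated running time.

Given that the dimensions and the earlier candidates are correct, each step succeeds with probability $\Omega_k(w^{2kg})$. So one run finds all $k$ components with probability $\Omega_k(n^{-k}w^{2k^2g})$. After $\poly_k(n/w)$ runs, the list of all candidates contains every $A_i$ with probability at least $0.9$. Lemma~\ref{lem:select} then gives the accurate mixture.
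\end{proof}

\appendix

\section{Hypothesis Test}\label{app:select}

We use the following form of hypothesis selection, as do Chen, De and Vijayaraghavan \cite{CDV}.

\begin{proposition}[{\cite[Proposition 6]{DDS}}]\label{prop:dds}
Suppose that we are given samples from $\mu$, and $H$ distributions that can each be sampled and evaluated pointwise, one of which is within total variation distance $\epsilon$ of $\mu$. With probability $1-\delta$ we can select one within distance $6\epsilon$, using $O(\epsilon^{-2}\log(H/\delta))$ samples from $\mu$ and $\poly(H,1/\epsilon,\log(1/\delta))$ operations and oracle calls.
\end{proposition}

\begin{lemma}\label{lem:select}
Given a list of $L$ subspaces containing every $A_i$, we can find with probability $1-\delta$ a mixture of $k$ listed subspaces that has weights at least $w/2$ and is within distance $\epsilon$ of $\mu$. This takes $O_k(\epsilon^{-2}\log(L/(w\epsilon\delta)))$ samples and time $\poly_k(n,L,\frac1w,\frac1\epsilon,\log q,\log\frac1\delta)$.
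\end{lemma}
\begin{proof}
Let $G=\lceil3k/\epsilon+2/w\rceil$. Consider all mixtures of $k$ listed subspaces whose weights are multiples of $1/G$ and at least $w/2$. There are at most $(LG)^k$ of them, and each is easy to sample and evaluate. Round each $w_i$ up or down to a multiple of $1/G$ so that the sum remains $1$. This gives one of these mixtures, at distance at most $k/(2G)\le\epsilon/6$ from $\mu$. Now apply Proposition~\ref{prop:dds} with accuracy $\epsilon/6$.
\end{proof}

\section{Examples of Non-Degenerate Families}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
\textbf{(a)} A subspace $B$ covered by at most $k$ subspaces lies in one of them. Indeed, proper subspaces of $B$ cover at most $k|B|/q$ points, which is less than $|B|$ if $q>k$. In the linear case they all contain $0$, so they cover at most $k(|B|/q-1)+1$ points, which is less than $|B|$ if $q\ge k$.

It follows that (N1) is equivalent to pairwise incomparability. Assume that this holds. If $v\in\Per(S_I)$ and $i\in I$, then $A_i+\F v\subseteq S_I$ lies in some $A_j$. This forces $j=i$ and $v\in V_i$, which proves (N2). If $B_1,\dots,B_{k'}$ with $k'\le k$ have the same union as the $A_i$, then each $A_i$ satisfies $A_i\subseteq B_j\subseteq A_l$ for some $j$ and $l$. So $l=i$ and $A_i=B_j$, and the two families coincide.

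\medskip
\noindent\textbf{(b)} Each $A_j$ with $j\ne i$ contains at most a $1/k$ fraction of any translate of $A_i$, so these sets cover no such translate. This gives (N1). It also gives (N2), because for $i\in I$ and $v\in\Per(S_I)\setminus V_i$ the translate $A_i+v$ would lie in $S_I\setminus A_i$.

Now suppose that the indices exceed $4k^2$, and that $B_1,\dots,B_{k'}$ with $k'\le k$ have the same union as the $A_i$. Let $W_j$ be the direction of $B_j$. Say that $B$ is \emph{heavy in} $A$ if $|A\cap B|\ge|A|/(2k)$. Some $B_j$ is heavy in each $A_i$, and some $A_l$ is heavy in each $B_j$. If $B_j$ is heavy in $A_i$ and $A_l$ is heavy in $B_j$, then
\[
[V_i:V_i\cap V_l]\le[V_i:V_i\cap W_j]\,[W_j:W_j\cap V_l]\le4k^2,
\]
so $l=i$. Hence each $B_j$ is heavy in at most one $A_i$. It follows that $k'=k$ and that, after renumbering, $B_i$ is the only $B_j$ heavy in $A_i$, and $A_i$ is the only $A_l$ heavy in $B_i$. In both cases the sets that are not heavy cover less than half. So the subspace $A_i\cap B_i$ contains more than half of $A_i$ and more than half of $B_i$, which gives $A_i=B_i$.
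\end{proof}

\end{document}
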